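\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\PSL{\mathrm{PSL}}
\def\HH{\mathbf{H}}
\def\qed{ $\Box$\medskip}
\def\demo{\noindent{\bf Proof.} }

\title{A short proof of separability for geometrically finite subgroups of the Bianchi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agol, Long and Reid proved that every geometrically finite subgroup of a Bianchi group is separable. We give a short proof of their theorem. Cusps are handled by altering a permutation action at finitely many points, and no combination theorem is needed.
\end{abstract}

\section{Introduction}

A subgroup $H$ of a group $G$ is {\em separable} if it is an intersection of subgroups of finite index, or equivalently if it is closed in the profinite topology of $G$. In terms of permutations, this asks that for each $g\in G\setminus H$ there be a finite $G$-set with a point that is fixed by $H$ and moved by $g$. Topologists care about the property because it lets one lift immersions to embeddings in finite covers \cite{Sc}. Our purpose is to give a simple proof of the following theorem of Agol, Long and Reid \cite{ALR}. As usual, $O_d$ is the ring of integers of $\mathbf{Q}(\sqrt{-d})$.

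\begin{theorem}
\label{main}
For every square free positive integer $d$, every geometrically finite subgroup of $\PSL(2,O_d)$ is separable.
\end{theorem}

The proof in \cite{ALR} places a finite index subgroup of $\PSL(2,O_d)$ in a right-angled reflection group $W$ acting on $\HH^6$, and then follows Scott \cite{Sc}. Scott's method encloses an orbit of $H$ in a convex union of tiles, and succeeds when this hull is finite modulo $H$. The obstacle is that parabolic elements can make it infinite: in the square tiling of the plane, the hull of a diagonal line is the whole plane.

In \cite{ALR} this is overcome by a combination argument modelled on \cite{CL}. One adjoins long translations to $H$ so that all its cusps have full rank, and must then show that the new group is geometrically finite and still omits $g$. The theorem has since been absorbed into the theory of special cube complexes; see \cite{BHW}, \cite{CDW} and \cite{Wi}. The same obstacle appears there. For instance, \cite{CDW} again enlarges $H$, using a variant of a combination result from \cite{MM}.

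We keep the passage to $\HH^6$, but leave $H$ as it is and allow the hull to be infinite. The hull modulo $H$ is still a $W$-set. Outside a finite subset it coincides with a $W$-set on which $W$ acts through a virtually abelian quotient. Actions of the latter kind can be approximated by finite actions, and this property survives a finite alteration (Lemma \ref{alter}). That lemma takes the place of the combination theorem. In addition, a count of walls replaces the angle estimates used in \cite{ALR} to control the hull, and the arithmetic is done by hand, without a Coxeter diagram or the theory of arithmetic Kleinian groups. Apart from classical theorems of Lagrange, Bieberbach and Selberg, we quote only the basic facts on geometrical finiteness and reflection groups stated in \S 2.

Several ingredients are not new. The use of four squares in Lemma \ref{embed} is from \cite{ALR} (see \cite{Ch} for an effective version). Lemma \ref{convex} is Scott's construction written in permutations, in the manner of M.~Hall \cite{Ha}; compare \cite{Sp}, \cite{Hg} and the canonical completion of \cite{HW}. That hulls are cocompact away from the cusps is known in great generality \cite{SW}. The reflection group of Lemma \ref{six} is well known (\cite{Vi}, \cite{ALR}, \cite{ERT}), its description by vectors of norm one appears in \cite{HR}, and the descent we use is of a classical kind \cite{Wa}. Finite approximability is taken from \cite{Ro}, and actions that agree outside a finite set are the subject of \cite{Co}. The proof of Lemma \ref{alter} is akin to the familiar approximation of finitary permutations and shifts of $\mathbf{Z}$ by permutations of $\mathbf{Z}/N$ \cite{VG}. What we believe to be new is the use of that lemma to dispose of the cusps.

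The separability theorem for reflection groups is proved in \S 3, and Theorem \ref{main} is deduced from it in \S 4.

\section{Preliminaries}

\subsection{}

We write $\overline{\HH}{}^n$ for hyperbolic space together with its sphere at infinity. The limit set $\Lambda$ of a discrete group $H$ is the set of accumulation points in $\overline{\HH}{}^n$ of any one orbit in $\HH^n$. A Kleinian group is {\em geometrically finite} if it has a finite sided Dirichlet polyhedron. Such a group is finitely generated, and its subgroups of finite index are geometrically finite. We use the notion in the following form.

\medskip
\noindent{\bf Definition.} A discrete group $H$ of isometries of $\HH^n$ has {\em standard cusps} if there are points $p_1,\dots,p_m\in\Lambda$, $m\ge 0$, with stabilizers $H_1,\dots,H_m$, for which (a), (b) and (c) hold.
\begin{itemize}
\item[(a)] In upper half-space coordinates with $p_i=\infty$, the group $H_i$ acts by Euclidean isometries, contains a non-trivial translation, and acts cocompactly on an affine subspace $\tau_i$ of $\mathbf{R}^{n-1}$.
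\end{itemize}
In these coordinates let $\delta_i$ be Euclidean distance from $\tau_i$, an $H_i$-invariant function, and put $E_i(r)=\{x\in\HH^n:\delta_i(x)>r\}$. For all large $r$ we require:
\begin{itemize}
\item[(b)] If $h\in H$ and $hE_i(r)$ meets $E_j(r)$, then $i=j$ and $h\in H_i$.
\item[(c)] There is a compact set $D\subset\overline{\HH}{}^n\setminus\Lambda$ such that the $H$-translates of $D,E_1(r),\dots,E_m(r)$ cover $\HH^n$.
\end{itemize}

A torsion free geometrically finite Kleinian group has standard cusps in $\HH^3$, and each $H_i$ is a group of translations. This is Marden's description of $H\backslash(\overline{\HH}{}^3\setminus\Lambda)$ as a compact set together with finitely many disjoint cusp regions; see \cite{Ma} and condition GF1 of \cite{Bw}.

Now regard $\HH^3$ as the totally geodesic subspace of $\HH^n$ cut out by a subspace $\mathbf{R}^{3,1}$ of $\mathbf{R}^{n,1}$. A Kleinian group then acts on $\HH^n$, by acting trivially on the orthogonal complement of $\mathbf{R}^{3,1}$.

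\begin{lemma}
\label{extend}
With this action, a torsion free geometrically finite Kleinian group has standard cusps in $\HH^n$.
\end{lemma}
\demo Nearest point projection extends to a continuous equivariant retraction $\pi:\overline{\HH}{}^n\to\overline{\HH}{}^3$. Take coordinates $(z,u,t)\in\mathbf{C}\times\mathbf{R}^{n-3}\times\mathbf{R}_{>0}$ with $p_i=\infty$ and $\HH^3=\{u=0\}$. The group $H_i$ acts by translations in $z$, which gives (a). Moreover $\pi(z,u,t)=(z,0,\sqrt{|u|^2+t^2})$, so $\delta_i\circ\pi=\delta_i$. Hence (b) and (c) follow by taking preimages under $\pi$.\qed

\subsection{}

Let $W$ be a discrete group generated by reflections of $\HH^n$. Its {\em walls} are the hyperplanes fixed by reflections in $W$. They form a locally finite family, and divide $\HH^n$ into {\em chambers}. Fix a point $o$ on no wall, and let $S$ be the set of reflections in the faces of its chamber. The basic theorem on reflection groups (\cite{VS}, Chapter 5) says that $W$ acts simply transitively on the chambers and that $(W,S)$ is a Coxeter system.

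We identify $w\in W$ with the point $wo$, so that $W$ is a closed discrete subset of $\HH^n$. For $s\in S$, exactly one wall separates $w$ from $ws$, namely the wall $M(w,s)$ fixed by $wsw^{-1}$. By following a generic geodesic segment, one can pass between any two points of $W$ by steps $w\mapsto ws$, crossing only the walls that separate the two points.

We call $W$ an {\em all right reflection group} if it is finitely generated and any two distinct walls that meet in $\HH^n$ are orthogonal. The Coxeter presentation then consists of the relations $s^2=1$ for $s\in S$, and $st=ts$ for the commuting pairs $s,t\in S$. The abelianization is $\bigoplus_S\mathbf{Z}/2$, so $S$ is finite.

\section{Separability in all right reflection groups}

Throughout this section $W$ is an all right reflection group acting on $\HH^n$, and a {\em $W$-set} is a set with a right action of $W$.

\begin{theorem}
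\label{allright}
Every finitely generated subgroup $H<W$ with standard cusps is separable in $W$.
\end{theorem}

\subsection{Two lemmas on $W$-sets.}

A {\em half-space} will mean the set of points of $W$ on one side of a wall. A subset of $W$ is {\em convex} if it is the intersection of a (possibly empty) family of half-spaces.

\begin{lemma}
\label{convex}
Let $Y\subset W$ be convex. For $y\in Y$ and $s\in S$ put
$$y*s=\begin{cases} ys&\text{if } ys\in Y,\\ y&\text{otherwise.}\end{cases}$$
This makes $Y$ a $W$-set, and the action commutes with left multiplication by any element preserving $Y$. If $1,w\in Y$, then $1*w=w$.
\end{lemma}
\demo Clearly each $s$ acts as an involution. It fixes $y$ precisely when $M(y,s)$ bounds one of the half-spaces defining $Y$. If $s$ and $t$ commute, then $M(yt,s)=M(y,s)$, so $s$ fixes $y*t$ if and only if it fixes $y$. The same holds with $s$ and $t$ exchanged, and therefore $y*s*t=y*t*s$. Thus the relations of $W$ hold. The assertion about left multiplication is immediate. Finally, a path from $1$ to $w$ that crosses only the walls separating them stays in $Y$.\qed

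Call a $W$-set $X$ {\em finitely approximable} if every finite subset $B\subset X$ can be identified with a subset of a finite $W$-set $Z$, in such a way that $xs$ has the same value in $Z$ as in $X$ whenever $s\in S$ and the points $x,xs$ of $X$ both lie in $B$.

This holds if $W$ acts on $X$ through a virtually abelian quotient $Q$. Indeed $Q$ is finitely generated, so all its subgroups, and in particular the point stabilizers, are separable. Hence there is a normal subgroup $N$ of finite index in $Q$ such that the points of $B$ lie in distinct $N$-orbits, and we take for $Z$ the set of $N$-orbits in $BQ$.

\begin{lemma}
\label{alter}
Let $\cdot$ and $*$ be two actions of $W$ on a set $X$, and suppose that $A_s=\{x\in X: x\cdot s\ne x*s\}$ is finite for every $s\in S$. If $(X,\cdot)$ is finitely approximable, then so is $(X,*)$.
\end{lemma}
\demo The set on which two involutions agree is invariant under both of them, so $A_s\cdot s=A_s*s=A_s$. Put $A=\bigcup_s A_s$. Given a finite set $B$, enlarge it to contain every point within three $*$-steps of $A$. Let $(Z,\circ)$ be a finite $W$-set approximating $(X,\cdot)$ on $B$, and make the same alteration in $Z$ as was made in $X$:
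$$z\diamond s=\begin{cases} z*s&\text{if } z\in A_s,\\ z\circ s&\text{otherwise.}\end{cases}$$
Since $A_s\circ s=A_s\cdot s=A_s$, this is an involution of $Z$. Also $x\diamond s=x*s$ whenever $x,x*s\in B$. It remains to check that $z\diamond s\diamond t=z\diamond t\diamond s$ when $s$ and $t$ commute. If none of $z$, $z\diamond s$, $z\diamond t$ lies in $A$, then both sides are computed by the action $\circ$. Otherwise $z$ is within one $*$-step of $A$, and both sides are computed inside $B$ by the action $*$. In either case they are equal.\qed

\subsection{The hull away from the cusps.}

Let $H$ be as in Theorem \ref{allright} and let $g\in W\setminus H$. Put $T=H\cup Hg$, a union of two $H$-orbits, and let $Y$ be the intersection of all half-spaces containing $T$. By definition,
\begin{equation}
\label{meet}
\text{every half-space that meets $Y$ also meets $T$.}
\end{equation}
The set $Y$ is convex and $H$-invariant, so the action $*$ of Lemma \ref{convex} descends to $X=H\backslash Y$.

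\begin{lemma}
\label{thick}
If $D\subset\overline{\HH}{}^n\setminus\Lambda$ is compact, then $Y\cap D$ is finite.
\end{lemma}
\demo If not, distinct points $y_k\in Y$ converge to a point $\xi\in D$ at infinity. A point of $W$ is determined by the finite set of walls separating it from $o$. So after passing to a subsequence there are distinct walls $M_k$, with $M_k$ separating $y_k$ from $o$. By local finiteness the distance from $o$ to $M_k$ tends to infinity. Hence, in the ball model, the Euclidean diameter of the side of $M_k$ away from $o$ tends to zero. This side contains $y_k$, and by (\ref{meet}) a point of $T$. Thus $T$ accumulates at $\xi$, and $\xi\in\Lambda$, a contradiction.\qed

\subsection{The hull in a cusp.}

Fix $i$ and put $p_i=\infty$, so that each wall is either vertical or a hemisphere. Let $Y_i$ be the set of points of $Y$ lying outside every hemispherical wall. It is convex and $H_i$-invariant. Lemma \ref{convex} gives actions of $W$ on $Y_i$ and on $X_i=H_i\backslash Y_i$, which we denote by a dot.

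\begin{lemma}
\label{thin}
\begin{enumerate}
\item $W$ acts on $X_i$ through a virtually abelian quotient.
\item For every $r$, the set $Y_i\setminus E_i(r)$ consists of finitely many $H_i$-orbits.
\item If $r$ is large, every $y\in Y\cap E_i(r)$ lies in $Y_i$ and satisfies $y*s=y\cdot s$ for all $s\in S$.
\end{enumerate}
\end{lemma}
\demo Two points of $Y_i$ are separated only by vertical walls, so one is carried to the other by a product of reflections in vertical walls. Consequently $Y_i$ lies on a single horosphere centred at $p_i$, and the point $q=y^{-1}p_i$ is the same for all $y\in Y_i$.

(1) If $s\in S$ does not fix $q$, then $M(y,s)$ is a hemisphere for every $y\in Y_i$, and so $s$ acts trivially on $Y_i$. The remaining elements of $S$ generate a discrete group of Euclidean isometries of a horosphere at $q$. This group is virtually abelian by Bieberbach's theorem.

(2) By (a), $H_i$ acts cocompactly on the part of the horosphere containing $Y_i$ where $\delta_i\le r$, and $W$ is closed and discrete.

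(3) Let $c>0$ be the Euclidean length of a translation in $H_i$. A hemisphere of radius greater than $c$ meets its translate at an angle other than $\pi/2$, so all hemispherical walls have radius at most $c$. By (b), for large $r$ an $H$-orbit meets $E_i(r)$ in at most one $H_i$-orbit. So $\delta_i$ is bounded on $T$, say by $r_0$. If $y\in Y$ lies inside a hemispherical wall, then by (\ref{meet}) so does a point of $T$, whence $\delta_i(y)\le r_0+2c$. Thus $Y$ and $Y_i$ coincide in $E_i(r_0+2c)$.

The hyperbolic distance from $y$ to $ys$ depends only on $s$, and the points of $Y_i$ all have the same height. So for $y\in Y_i$ and $s\in S$, the Euclidean distance from $y$ to $ys$ is at most some constant $c'$. If $r\ge r_0+2c+c'$ and $y\in Y\cap E_i(r)$, it follows that $y\in Y_i$, and that $ys\in Y$ if and only if $ys\in Y_i$.\qed

\subsection{Proof of Theorem \ref{allright}.}

Choose $r$ large enough for (b), (c) and Lemma \ref{thin}(3), and put
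$$X'=\bigsqcup_i X_i,\qquad U=\bigsqcup_i H_i\backslash\bigl(Y\cap E_i(r)\bigr).$$
By Lemma \ref{thin}(2) and (3), $U$ is a subset of $X'$ with finite complement. By (b) it is also a subset of $X$, and by (c) and Lemma \ref{thick} its complement in $X$ is finite too. For each $s\in S$, all but finitely many $x\in U$ satisfy $x\cdot s\in U$, and for these Lemma \ref{thin}(3) gives $x*s=x\cdot s$.

Let $\widehat X$ be the union of $X$ and $X'$, identified along $U$. Extend the action $*$ from $X$ to $\widehat X$, and the action $\cdot$ from $X'$ to $\widehat X$, by fixing the added points. The two actions of each $s\in S$ now differ at only finitely many points. By Lemma \ref{thin}(1) the action $\cdot$ factors through a virtually abelian group, so it is finitely approximable. By Lemma \ref{alter}, so is $*$.

Let $x_0\in X$ be the coset $H$. By the last assertion of Lemma \ref{convex}, $x_0*h=x_0$ for $h\in H$, while $x_0*g=Hg\ne x_0$. Write $g$ and finitely many generators of $H$ as words in $S$, and let $B$ be the finite set of points visited on reading these words from $x_0$. In a finite $W$-set approximating $*$ on $B$, the point $x_0$ is fixed by $H$ and moved by $g$.\qed

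\noindent{\bf Remark.} Suppose that $W$ has finite co-volume. Then in any dimension a geometrically finite subgroup has standard cusps: this is condition GF1 of \cite{Bw}, together with the fact that an infinite subgroup of a crystallographic group contains a non-trivial translation. So Theorem \ref{allright} includes Theorem 3.1 of \cite{ALR}. We shall not need this.

\section{Proof of Theorem \ref{main}}

\subsection{}

Give $L=\mathbf{Z}^7$ the form $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_6y_6$. The isometries of $L$ preserving $\HH^6=\{x\in\mathbf{R}^7:\langle x,x\rangle=-1,\ x_0>0\}$ form a discrete group $G$. Let $W$ be the normal subgroup generated by the reflections $x\mapsto x-2\langle x,v\rangle v$, where $v\in L$ and $\langle v,v\rangle=1$.

\begin{lemma}
\label{six}
$W$ is an all right reflection group of finite index in $G$.
\end{lemma}
\demo Every element of $W$ is congruent to the identity modulo $2$. A reflection in $W$ has a primitive normal vector $v\in L$, and applying it to an $x\in L$ with $\langle x,v\rangle=1$ shows that $v/\langle v,v\rangle\in L$. So $\langle v,v\rangle=1$. If distinct walls with such normals $u,v$ meet, then the integer $\langle u,v\rangle$ has absolute value less than $1$, and the walls are orthogonal.

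Let $k=(3,1,1,1,1,1,1)$. As $\langle k,k\rangle=-3$, its stabilizer $F$ in $G$ is finite. Let $G'$ be generated by $F$ and the change of sign of $x_1$, which lies in $W$. It suffices to prove that $G'=G$, for then $G$ is finitely generated and equal to $WF$, so that $W$ has finite index and is finitely generated.

The group $G'$ contains all permutations and sign changes of $x_1,\dots,x_6$. It also contains the reflection in $(1,1,1,1,0,0,0)$, a vector of norm $2$ orthogonal to $k$. This reflection replaces $x_0$ by $2x_0-x_1-x_2-x_3$.

Given $\gamma\in G$, choose $x\in G'\gamma k$ with the positive integer $x_0$ least. The property that $\langle k,v\rangle\equiv\langle v,v\rangle \pmod 2$ for all $v\in L$ passes from $k$ to $x$, so all coordinates of $x$ are odd. We may therefore assume that $x_1\ge\dots\ge x_6\ge1$. Minimality gives $x_0\ge x_1+x_2+x_3$. Put $\sigma=x_1x_2+x_1x_3+x_2x_3$. Then
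$$3=x_0^2-(x_1^2+\dots+x_6^2)\ \ge\ 2\sigma-(x_4^2+x_5^2+x_6^2)\ \ge\ \sigma\ \ge\ 2x_1+1.$$
Hence $x_1=\dots=x_6=1$ and $x=k$. It follows that $\gamma\in G'F=G'$.\qed

\subsection{}

\begin{lemma}
\label{embed}
There is a totally geodesic $\HH^3\subset\HH^6$ such that, when $\Gamma=\PSL(2,O_d)$ acts on $\HH^6$ as in Lemma \ref{extend}, the group $\Gamma\cap W$ has finite index in $\Gamma$.
\end{lemma}
\demo Let $V$ be the rational vector space of Hermitian matrices
$$A=\begin{pmatrix} a+b& x+y\sqrt{-d}\\ x-y\sqrt{-d}& a-b\end{pmatrix},\qquad a,b,x,y\in\mathbf{Q},$$
with the quadratic form $-\det A=-a^2+b^2+x^2+dy^2$. The action $A\mapsto\gamma A\overline{\gamma}^{\,t}$ of $\Gamma$ preserves $V$, and on $V\otimes\mathbf{R}$ it is the hyperboloid model of the usual action on $\HH^3$. By Lagrange's theorem $d=n_1^2+n_2^2+n_3^2+n_4^2$ with $n_j\in\mathbf{Z}$. Then
$$A\mapsto(a,b,x,n_1y,n_2y,n_3y,n_4y)$$
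embeds $V$ isometrically in $L\otimes\mathbf{Q}$. Let $\Gamma$ act trivially on $V^\perp$. It preserves the lattice $L'$ of rank $7$ spanned by $L\cap V^\perp$ and the matrices $A$ with entries in $O_d$. Choose $N\ge1$ with $NL'\subset L\subset N^{-1}L'$. Since $\Gamma$ permutes the finitely many lattices between $NL'$ and $N^{-1}L'$, a subgroup of finite index preserves $L$, and so lies in $G$. Now apply Lemma \ref{six}.\qed

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{embed} and Selberg's lemma, $\Gamma$ has a torsion free subgroup $\Gamma_0$ of finite index contained in $W$. Let $H<\Gamma$ be geometrically finite. Then $H_0=H\cap\Gamma_0$ is geometrically finite and finitely generated, and by Lemma \ref{extend} it has standard cusps in $\HH^6$. By Lemma \ref{six} and Theorem \ref{allright}, it is an intersection of finite index subgroups of $W$. Intersecting these with $\Gamma_0$ shows that $H_0$ is closed in the profinite topology of $\Gamma$. Being a finite union of cosets of $H_0$, the group $H$ is closed as well.\qed

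\begin{thebibliography}{BHW}

\bibitem[ALR]{ALR} I. Agol, D. D. Long and A. W. Reid, {\em The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. {\bf 153} (2001), 599--621. We refer to the version arXiv:math/9811114.

\bibitem[BHW]{BHW} N. Bergeron, F. Haglund and D. T. Wise, {\em Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. {\bf 83} (2011), 431--448.

\bibitem[Bw]{Bw} B. H. Bowditch, {\em Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. {\bf 113} (1993), 245--317.

\bibitem[CDW]{CDW} E. Chesebro, J. DeBlois and H. Wilton, {\em Some virtually special hyperbolic 3-manifold groups}, Comment. Math. Helv. {\bf 87} (2012), 727--787.

\bibitem[Ch]{Ch} M. Chu, {\em Special subgroups of Bianchi groups}, arXiv:1709.10503.

\bibitem[CL]{CL} D. Cooper and D. D. Long, {\em Virtually Haken Dehn-filling}, J. Differential Geom. {\bf 52} (1999), 173--187.

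\bibitem[Co]{Co} Y. Cornulier, {\em Near actions}, arXiv:1901.05065.

\bibitem[ERT]{ERT} B. Everitt, J. G. Ratcliffe and S. T. Tschantz, {\em Right-angled Coxeter polytopes, hyperbolic 6-manifolds, and a problem of Siegel}, arXiv:1009.3231.

\bibitem[Hg]{Hg} F. Haglund, {\em Finite index subgroups of graph products}, Geom. Dedicata {\bf 135} (2008), 167--209.

\bibitem[HW]{HW} F. Haglund and D. T. Wise, {\em Special cube complexes}, Geom. Funct. Anal. {\bf 17} (2008), 1551--1620.

\bibitem[Ha]{Ha} M. Hall, Jr., {\em Coset representations in free groups}, Trans. Amer. Math. Soc. {\bf 67} (1949), 421--432.

\bibitem[HR]{HR} G. Heckman and S. Rieken, {\em An odd presentation of $W(\mathrm{E}_6)$}, arXiv:1412.2918.

\bibitem[MM]{MM} J. F. Manning and E. Mart\'{\i}nez-Pedroza, {\em Separation of relatively quasiconvex subgroups}, Pacific J. Math. {\bf 244} (2010), 309--334.

\bibitem[Ma]{Ma} A. Marden, {\em The geometry of finitely generated Kleinian groups}, Ann. of Math. {\bf 99} (1974), 383--462.

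\bibitem[Ro]{Ro} C. Rosendal, {\em Finitely approximable groups and actions. Part I: The Ribes--Zalesski\u{\i} property}, arXiv:0711.1362.

\bibitem[SW]{SW} M. Sageev and D. T. Wise, {\em Cores for quasiconvex actions}, Proc. Amer. Math. Soc. {\bf 143} (2015), 2731--2741.

\bibitem[Sp]{Sp} P. E. Schupp, {\em Coxeter groups, 2-completion, perimeter reduction and subgroup separability}, arXiv:math/0203020.

\bibitem[Sc]{Sc} P. Scott, {\em Subgroups of surface groups are almost geometric}, J. London Math. Soc. {\bf 17} (1978), 555--565; correction, {\bf 32} (1985), 217--220.

\bibitem[VG]{VG} A. M. Vershik and E. I. Gordon, {\em Groups that are locally embeddable in the class of finite groups}, St. Petersburg Math. J. {\bf 9} (1998), 49--67.

\bibitem[Vi]{Vi} E. B. Vinberg, {\em On groups of unit elements of certain quadratic forms}, Math. USSR-Sb. {\bf 16} (1972), 17--35.

\bibitem[VS]{VS} E. B. Vinberg and O. V. Shvartsman, {\em Discrete groups of motions of spaces of constant curvature}, in Geometry II, Encyclopaedia Math. Sci. {\bf 29}, Springer, 1993.

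\bibitem[Wa]{Wa} C. T. C. Wall, {\em On the orthogonal groups of unimodular quadratic forms II}, J. Reine Angew. Math. {\bf 213} (1964), 122--136.

\bibitem[Wi]{Wi} D. T. Wise, {\em The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Studies {\bf 209}, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
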